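# Positive Minkowski weights and transverse $p$-Kähler structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida proved that the canonical foliation of a compact complex manifold with a maximal torus action is transversely Kähler if and only if its fan is polytopal. We extend this criterion to every degree $p$ and weaken its hypothesis. The foliation is transversely $p$-Kähler if and only if it is transversely $p$-pluriclosed, and this happens exactly when the fan has a positive Minkowski weight of codimension $p$. We also determine which cohomology classes contain such forms. The admissible degrees $p$ form a numerical semigroup, and every numerical semigroup occurs, already for smooth complete toric varieties. This disproves the Alessandrini–Bassanelli conjecture that a $p$-Kähler manifold is $(p+1)$-Kähler.

## 1. Introduction

### Setting

Let $M$ be a compact connected complex manifold with an effective action of a compact torus $G$ by biholomorphisms. Assume that the action is *maximal*: $\dim G+\dim G_x=\dim_{\mathbb R}M$ for some $x$. Examples are smooth complete toric varieties, LVMB manifolds and complex moment-angle manifolds.

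We use Ishida's classification [I1], recalled in [I2, §5]. It gives $M=X(\Delta)/\exp\mathfrak h$, where $\Delta$ is a nonsingular fan in $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak h\subset\mathfrak g_{\mathbb C}$ is a complex subspace, with the following properties.

* Taking real parts maps $\mathfrak h$ isomorphically onto a subspace $\mathfrak r\subset\mathfrak g$, denoted $\mathfrak g_J$ in [I2].
* The projection $q:\mathfrak g\to V=\mathfrak g/\mathfrak r$ maps $\Delta$ bijectively onto a complete simplicial fan $\Sigma$, which need not be rational.

The orbits of $\mathfrak r$ form the *canonical foliation* $\mathcal F$. It is holomorphic, of complex codimension $n=\dim V$. For a toric variety its leaves are points.

A form is *horizontal* if its contraction with $T\mathcal F$ vanishes. Let $\Omega$ be a smooth real horizontal $(p,p)$-form.

* $\Omega$ is *weakly definite* if it is a positive volume form on every complex $p$-plane in $TM/T\mathcal F$.
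* We write $\Omega\ge0$ if $\Omega$ is strongly positive. This means that it is pointwise a nonnegative combination of products $\prod_{k=1}^p\mathrm i\,\eta_k\wedge\bar\eta_k$, with $\eta_k$ horizontal of type $(1,0)$.
* $\Omega$ is *strongly definite* if at each point $\Omega\ge\omega^p$ for some positive definite $(1,1)$-form $\omega$ on $TM/T\mathcal F$. This implies weak definiteness.

We call $\mathcal F$ *transversely $p$-Kähler* if some weakly definite $\Omega$ satisfies $d\Omega=0$. We call it *transversely $p$-pluriclosed* if some weakly definite $\Omega$ satisfies $\partial\bar\partial\Omega=0$. When the leaves are points, these are the usual notions [AA, FGM]. In particular, $1$-Kähler means Kähler and $(n-1)$-Kähler means balanced.

### Previous results

Loeb–Nicolau [LN] and Meersseman [Me] constructed transverse Kähler forms on LVM manifolds. Cupit-Foutou and Zaffran [CZ] proved a partial converse. The best known criterion is the following.

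**Theorem (Ishida [I2]).** *$\mathcal F$ is transversely Kähler if and only if $\Sigma$ is polytopal.*

For certain non-polytopal fans, Panov, Ustinovsky and Verbitsky [PUV] constructed forms that are transversely Kähler on the open orbit. Ishida, Krutowski and Panov [IKP] computed the basic cohomology $H^*_B(M)$ of $\mathcal F$. Thiella [T] studies the different problem of balanced and pluriclosed metrics on LVMB manifolds themselves.

Two results on Fujiki's class $\mathcal C$ apply when $M$ is a toric variety. Such a manifold is balanced [AB], and it is Kähler if it is pluriclosed [Ch]. For $1<p<n-1$ there is a general characterization of $p$-Kähler manifolds by currents [AA], but I know of no earlier criterion in terms of the fan.

The *Alessandrini–Bassanelli conjecture* asserts that a $p$-Kähler manifold of dimension greater than $p$ is $(p+1)$-Kähler. It has been verified in special classes, for instance for almost abelian solvmanifolds in [Sol], where its $p$-pluriclosed analogue is shown to fail. To my knowledge the conjecture itself has remained open.

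### New results

Let $a_j\in V$ be the images of the primitive generators of the rays of $\Delta$. We identify a cone of $\Sigma$ with the set of indices of its generators. Following [FS], a *Minkowski weight of codimension $p$* is a real function $w$ on the $(n-p)$-dimensional cones such that
$$\sum_{j\notin\rho,\ \rho\cup j\in\Sigma}w(\rho\cup j)\,a_j\in\operatorname{span}\rho\qquad\text{for every cone $\rho$ of dimension }n-p-1.\tag{1}$$
These weights form a vector space $MW^p(\Sigma)$. A weight is *positive* if all its values are strictly positive.

**Theorem A.** *For $1\le p\le n$ the following are equivalent.*

1. *There is a closed, $G$-invariant, strongly definite $(p,p)$-form.*
2. *$\mathcal F$ is transversely $p$-Kähler.*
3. *$\mathcal F$ is transversely $p$-pluriclosed.*
4. *$\Sigma$ has a positive Minkowski weight of codimension $p$.*

*More precisely, integration over strata gives an isomorphism $H_B^{2p}(M)\cong MW^p(\Sigma)$. A class contains a weakly definite form if and only if its weight is positive. In that case it contains a $G$-invariant strongly definite form.*

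Let $S(M)$ consist of $0$, all integers greater than $n$, and all $p\in\{1,\dots,n\}$ satisfying these conditions. A *numerical semigroup* is a submonoid of $\mathbb Z_{\ge0}$ with finite complement.

**Corollary B.**

(a) *$\Sigma$ is polytopal if and only if $\mathcal F$ is transversely $1$-pluriclosed. In particular, an LVMB manifold with transversely pluriclosed canonical foliation is an LVM manifold.*

(b) *On a smooth complete toric variety, a class in $H^{2p}(M,\mathbb R)$ contains a strongly definite form if and only if it is positive on every invariant $p$-dimensional subvariety.*

(c) *$S(M)$ is a numerical semigroup. If $n\geq 1$, it contains $n-1$.*

Ishida's criterion is the equivalence of conditions 2 and 4 for $p=1$. The next theorem shows that the semigroup property is the only general restriction on $S(M)$.

**Theorem C.** *For every numerical semigroup $S$ there is a smooth complete toric variety $X$ with $S(X)=S$. There is also an LVMB manifold $M$ with $S(M)=S$.*

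For $S=\{0,2,4,5,6,\dots\}$ we get a compact complex manifold that is $2$-Kähler but not $3$-Kähler. More generally, the semigroup generated by $p$ and $2p+1$ shows that **the Alessandrini–Bassanelli conjecture fails for every $p\ge2$.** We make no attempt to minimize the dimension of these examples.

## 2. Charts and integration

Let $\mathcal A=\bigoplus\mathcal A^{k,l}$ be the algebra of smooth $G$-invariant horizontal forms. By Cartan's formula these forms are basic, and $\mathcal A$ is stable under $\partial$ and $\bar\partial$.

For $\tau\in\Sigma$, let $M_\tau$ and $O_\tau$ be the images in $M$ of the corresponding affine open subset and torus orbit of $X(\Delta)$. The letter $\sigma$ denotes a maximal cone.

The generators of $\sigma$ define a subtorus $T^\sigma\subset G$. Split $G=T^\sigma\times G'$. The affine open subset attached to $\sigma$ is then $\mathbb C^\sigma\times G'_{\mathbb C}$. We have real direct sums
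$$\mathfrak g=\operatorname{Lie}T^\sigma\oplus\mathfrak r,\qquad \mathfrak r_{\mathbb C}=\mathfrak r\oplus\mathfrak h.$$
So $\mathfrak h$ projects isomorphically onto a real complement of $\mathfrak g'$ in $\mathfrak g'_{\mathbb C}$. Every $\exp\mathfrak h$-orbit in this affine open subset therefore meets $\mathbb C^\sigma\times G'$ exactly once, transversally.

Thus $M_\sigma$ is $G$-equivariantly diffeomorphic to $\mathbb C^\sigma\times G'$, and $\mathbb C^\sigma\times\{1\}$ is a complex transversal to $\mathcal F$. Restriction identifies invariant horizontal forms on $M_\sigma$ with $T^\sigma$-invariant forms on $\mathbb C^\sigma$. It respects $\partial$, $\bar\partial$, positivity and compactness of supports. We call $\mathbb C^\sigma$, with its coordinates $(z_j)_{j\in\sigma}$, the *chart* $\sigma$.

On the open orbit $O_0=G_{\mathbb C}/\exp\mathfrak h$, the map $q$ defines a multivalued holomorphic function $\zeta$ with values in $V_{\mathbb C}$. Its periods are real. Hence $d\zeta$ and $x=\operatorname{Im}\zeta:O_0\to V$ are single-valued and invariant. In the chart $\sigma$,
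$$\zeta=\sum_{j\in\sigma}\zeta_ja_j,\qquad z_j=e^{2\pi\mathrm i\zeta_j},\qquad x_j=-\frac{\log|z_j|}{2\pi}.\tag{2}$$
In particular, for $\xi\in\tau^\perp\subset V^*$, both $\xi(x)$ and $\xi(d\zeta)$ extend smoothly to $M_\tau$.

Fix a nonzero $\det\in\bigwedge^nV^*$ and put $\delta_\sigma=|\det(a_j:j\in\sigma)|$. Let $\tau$ have codimension $p$, and let $\Phi$ be an invariant horizontal $2p$-form on $O_\tau$. Choose $\sigma\supset\tau$ and set
$$\int_\tau\Phi=\frac1{\delta_\sigma}\int_{(\mathbb C^*)^{\sigma\setminus\tau}}\Phi,$$
provided the integral converges absolutely.

This does not depend on $\sigma$. Indeed, write $\Phi=f\prod_{j\in\sigma\setminus\tau}\frac{\mathrm i}2d\zeta_j\wedge d\bar\zeta_j$. The right side is then $\delta_\sigma^{-1}\int f\prod dx_j$. Passing to another cone $\sigma'\supset\tau$ changes these coordinates by a real matrix of absolute determinant $c=\delta_\sigma/\delta_{\sigma'}$. This multiplies $f$ by $c^{-2}$, and it multiplies each of $\prod dx_j$ and $\delta_\sigma^{-1}$ by $c$.

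**Lemma 2.1.** *The integral $\int_\tau\Phi$ converges for every $2p$-form $\Phi\in\mathcal A$, and it vanishes if $\Phi\in d\mathcal A$. If $\Omega\in\mathcal A^{p,p}$ is real and $\partial\bar\partial\Omega=0$, then $w_\Omega(\tau)=\int_\tau\Omega$ is a Minkowski weight.*

*Proof.* Take an invariant partition of unity subordinate to the $M_\sigma$. It writes any element of $\mathcal A$ as a sum of forms with compact support in a single chart. Note that $M_\sigma\cap O_\tau=\emptyset$ unless $\sigma\supset\tau$. Convergence follows. Applying the decomposition to a primitive and using Stokes' theorem on $\mathbb C^{\sigma\setminus\tau}$ gives the vanishing.

Let $\rho$ have codimension $p+1$ and let $\xi\in\rho^\perp$. We claim that every $\Omega\in\mathcal A^{p,p}$ satisfies
$$\int_\rho\xi(x)\,\mathrm i\partial\bar\partial\Omega=-\frac12\sum_{j\notin\rho,\ \rho\cup j\in\Sigma}\xi(a_j)\int_{\rho\cup j}\Omega.\tag{3}$$
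By linearity we may assume that $\Omega$ has compact support in a chart $\sigma$. If $\sigma\not\supset\rho$, both sides vanish. Otherwise, on $\mathbb C^{\sigma\setminus\rho}$ we have
$$\xi(x)=-\frac1{2\pi}\sum_{j\in\sigma\setminus\rho}\xi(a_j)\log|z_j|.$$
Then (3) is the Poincaré–Lelong formula $\mathrm i\partial\bar\partial\log|z_j|=\pi[z_j=0]$.

If $\partial\bar\partial\Omega=0$, then (3) for all $\xi\in\rho^\perp$ is exactly (1). ∎

## 3. A closed form with prescribed weight

The form constructed here is a smoothing of a tropical current in the sense of Babaee and Babaee–Huh [Ba, BH], written so that no rationality is needed. It is constant towards the boundary, like the forms studied in [BGJK]. We verify all its properties directly.

Fix $\varphi\in C_c^\infty(V)$ with $\varphi\ge0$ and $\int_V\varphi\,|\det|=1$. Choose it positive on all the sets $\{\sum_{j\in\sigma}u_ja_j:|u_j|\le2\}$.

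For a cone $\tau=\{j_1,\dots,j_k\}$ define
$$f_\tau(x)=\int_{\mathbb R_{\ge0}^\tau}\varphi\Big(x-\sum_{j\in\tau}s_ja_j\Big)ds,\qquad \theta_\tau=\det(a_{j_1},\dots,a_{j_k},\,\cdot\,,\dots,\cdot\,).$$
The sign of $\theta_\tau$ will not matter. The function $f_\tau$ is smooth, and the fundamental theorem of calculus gives
$$df_\tau(a_j)=f_{\tau\setminus j}\qquad(j\in\tau).\tag{4}$$
For $\tau$ of codimension $p$, put
$$\Theta_\tau=2^{-p}\,\mathrm i^{p^2}\theta_\tau(d\zeta)\wedge\theta_\tau(d\bar\zeta)\ \ge0.$$
In a chart, write $e_j=\mathrm i\,dz_j\wedge d\bar z_j$ and $e_I=\prod_{j\in I}e_j$. If $\sigma\supset\tau$, then
$$\Theta_\tau=\delta_\sigma^2\prod_{j\in\sigma\setminus\tau}\frac{\mathrm i}2d\zeta_j\wedge d\bar\zeta_j=\delta_\sigma^2\prod_{j\in\sigma\setminus\tau}\frac{e_j}{8\pi^2|z_j|^2}.\tag{5}$$
Finally, for $I\subset\sigma$ let
$$\Pi_I=\{z\in\mathbb C^\sigma:\ |z_j|\le2\text{ for all }j,\quad |z_j|\ge1\text{ for }j\in I\}.$$

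**Proposition 3.1.** *Let $w\in MW^p(\Sigma)$. The form*
$$\Omega_w=\sum_{\operatorname{codim}\tau=p}w(\tau)f_\tau(x)\,\Theta_\tau$$
*extends from $O_0$ to a closed element of $\mathcal A^{p,p}$ with weight $w$. If $w$ is positive, then $\Omega_w\ge0$, and there is $c>0$ such that in every chart*
$$\Omega_w\ge c\sum_{|I|=p}\mathbf 1_{\Pi_I}\,e_I.\tag{6}$$

*Proof.* **Smoothness.** Let $c_j:V\to\mathbb R$ be linear on each cone of $\Sigma$, with $c_j(a_j)=1$ and $c_j(a_k)=0$ for $k\ne j$. This function is Lipschitz. If $j\notin\tau$, it vanishes on $\tau$, so it is bounded on $\operatorname{supp}f_\tau\subset\tau+\operatorname{supp}\varphi$.

Consider a point of $O_\gamma$ in a chart $\sigma\supset\gamma$. As we approach it, $x_j\to+\infty$ for $j\in\gamma$, while the other coordinates $x_j$ stay bounded. Hence $c_j(x)\to+\infty$ for $j\in\gamma$. So $f_\tau$ vanishes near the point whenever $\tau\not\supset\gamma$. This holds for cones $\tau$ of any dimension.

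If $\tau\supset\gamma$, then (4) now shows that near the point $f_\tau$ is independent of $x_j$ for $j\in\gamma$. Also $\Theta_\tau$ involves only the forms $\xi(d\zeta)$ with $\xi\in\tau^\perp\subset\gamma^\perp$ and their conjugates. Thus every term $f_\tau\Theta_\tau$ extends smoothly to $M$.

**Closedness.** For $\xi\in V^*$ we have
$$(\xi\wedge\theta_\tau)\otimes\theta_\tau=\sum_{j\in\tau}\xi(a_j)\;\theta_{\tau\setminus j}\otimes\iota_{a_j}\theta_{\tau\setminus j}.$$
To check this, use the basis $(a_j^*)$ dual to the generators of some $\sigma\supset\tau$, and note that $\theta_{\tau\setminus j}=\pm a_j^*\wedge\theta_\tau$. Together with (4), the identity gives
$$\sum_\tau w(\tau)(df_\tau\wedge\theta_\tau)\otimes\theta_\tau=\sum_\rho f_\rho\,\theta_\rho\otimes\iota_{b_\rho}\theta_\rho,\qquad b_\rho=\sum_jw(\rho\cup j)a_j.$$
The right side vanishes by (1). Evaluating the first tensor factor on $d\zeta$ and the second on $d\bar\zeta$ gives $\partial\Omega_w=0$. Since $\Omega_w$ is real, it is closed.

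**The weight.** Along $O_\tau$ only the term indexed by $\tau$ survives. There, in a chart $\sigma\supset\tau$,
$$f_\tau=\int_{\mathbb R^\tau}\varphi\Big(\sum_{j\in\sigma\setminus\tau}x_ja_j+\sum_{j\in\tau}u_ja_j\Big)du.$$
The integral of this function over the remaining $x_j$ is $\delta_\sigma^{-1}$. By (5),
$$\int_\tau\Omega_w=\delta_\sigma^{-1}\,w(\tau)\,\delta_\sigma^2\,\delta_\sigma^{-1}=w(\tau).$$

**The lower bound.** Let $|I|=p$ and $\tau=\sigma\setminus I$. On $\Pi_I\cap(\mathbb C^*)^\sigma$ we have $x_j\ge-1$ for all $j$, and $x_j\le0$ for $j\in I$. Therefore
$$f_\tau(x)\ge\int_{[-2,-1]^\tau}\varphi\Big(\sum_{j\in I}x_ja_j+\sum_{j\in\tau}u_ja_j\Big)du,$$
which is bounded below by a positive constant. By (5) and continuity, $f_\tau\Theta_\tau\ge c'e_I$ on $\Pi_I$ for some $c'>0$. If $w$ is positive, all terms of $\Omega_w$ are $\ge0$ everywhere, and (6) follows. ∎

## 4. Proofs of Theorem A and Corollary B

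The form $\Omega_w$ degenerates near the boundary strata. We correct it by exact forms whose negative part is of the kind that (6) controls.

**Lemma 4.1.** *There is a compactly supported, torus-invariant, smooth real $(p-1,p-1)$-form $\Psi$ on $\mathbb C^n$ such that $\beta=\mathrm i\partial\bar\partial\Psi$ is strongly definite on the closed unit polydisc and, for some $C>0$,*
$$\beta\ge-C\sum_{|I|=p}\mathbf 1_{\Pi_I}\,e_I\qquad\text{on }\mathbb C^n.$$

*Proof.* On the open polydisc of radius $2$, put
$$\psi=\sum_j\frac1{4-|z_j|^2},\qquad \omega=\mathrm i\partial\bar\partial\psi=\sum_j\kappa_je_j,\qquad \kappa_j=\frac{4+|z_j|^2}{(4-|z_j|^2)^3}.$$
Let $v=p\sum_j|z_j|^2-\psi$ and $\Psi=e^v\omega^{p-1}$. The factor $e^{-\psi}$ decays faster than any power of the distance to the boundary, so $\Psi$ extends smoothly by zero.

Since $\omega$ is closed and $\mathrm i\partial v\wedge\bar\partial v\ge0$,
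$$\beta=e^v\big(\mathrm i\partial\bar\partial v+\mathrm i\partial v\wedge\bar\partial v\big)\wedge\omega^{p-1}\ \ge\ e^v\sum_j(p-\kappa_j)e_j\wedge\omega^{p-1}=\sum_{|I|=p}b_Ie_I,$$
where
$$b_I=p!\,e^v\Big(\prod_{j\in I}\kappa_j\Big)\Big(\sum_{j\in I}\kappa_j^{-1}-1\Big).$$
Each $b_I$ is bounded. If $|z_j|\le1$ for some $j\in I$, then $\kappa_j\le5/27$, and so $b_I>0$. Thus $b_I$ can be negative only on $\Pi_I$, and all the $b_I$ are positive on the closed unit polydisc. ∎

### Proof of Theorem A

The implications $1\Rightarrow2\Rightarrow3$ are immediate.

*$3\Rightarrow4$.* Averaging over $G$ preserves horizontality, weak definiteness and the equation $\partial\bar\partial\Omega=0$. So we may assume $\Omega\in\mathcal A^{p,p}$. By Lemma 2.1, $w_\Omega$ is a Minkowski weight. It is positive because $\Omega$ is a positive volume form on each $\mathbb C^{\sigma\setminus\tau}$.

*$4\Rightarrow1$.* Let $w$ be a positive weight. Apply Lemma 4.1 in each chart $\sigma$ and extend by zero. This gives forms $\beta_\sigma\in\mathcal A^{p,p}\cap d\mathcal A$. By (6), for $C$ large we have $C\Omega_w+\beta_\sigma\ge0$ on $M$ for every $\sigma$. This form is strongly definite on the compact set $\{|z_j|\le1\text{ for all }j\}\subset M_\sigma$.

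By (2), that compact set contains $\{x\in\sigma\}\subset O_0$. Since $\Sigma$ is complete, these finitely many compact sets cover the dense set $O_0$, and hence cover $M$. Let $m$ be the number of maximal cones. Then
$$\Omega=\frac1{mC}\sum_\sigma(C\Omega_w+\beta_\sigma)=\Omega_w+\frac1{mC}\sum_\sigma\beta_\sigma$$
is closed, invariant and strongly definite. Its weight is $w$.

*The statement on classes.* The average of a real closed basic $2p$-form lies in $\mathcal A$, and its $(p,p)$-part is $\partial\bar\partial$-closed. Lemma 2.1 therefore gives a linear map $H_B^{2p}(M)\to MW^p(\Sigma)$. It is onto by Proposition 3.1.

By [IKP], $H_B^*(M)$ is isomorphic, with degrees doubled, to
$$R=\mathbb R[v_j]\Big/\Big(\prod_{j\in I}v_j\ \ (I\notin\Sigma),\quad\sum_j\xi(a_j)v_j\ \ (\xi\in V^*)\Big).$$
We use standard facts about face rings of simplicial spheres [St]. The space $R^k$ is spanned by the squarefree monomials $v_\tau=\prod_{j\in\tau}v_j$ with $|\tau|=k$, and $\dim R^k=\dim R^{n-k}$.

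A linear form $\lambda$ on $R^{n-p}$ is thus determined by the function $\tau\mapsto\lambda(v_\tau)$. This function satisfies (1), because $v_\rho\sum_j\xi(a_j)v_j=0$ for $\xi\in\rho^\perp$. Hence
$$\dim MW^p(\Sigma)\ge\dim R^{n-p}=\dim H_B^{2p}(M),$$
and our surjection is an isomorphism. The last two assertions of the theorem now follow from the proofs of $3\Rightarrow4$ and $4\Rightarrow1$. ∎

### Proof of Corollary B

(a) Let $p=1$. To each crossing of a wall $\tau$ attach the covector $w(\tau)\theta_\tau$, with $\theta_\tau$ signed to be nonnegative on the cone being entered. Condition (1) says that these covectors sum to zero around each cone of codimension two. Equivalently, they are the jumps of the differential of a continuous function that is linear on each cone. That function is strictly convex exactly when $w$ is positive. So a positive weight exists exactly when $\Sigma$ is polytopal.

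(b) Here $\mathfrak r=0$, and we can normalize $\det$ so that every $\delta_\sigma$ equals $1$. Then $\int_\tau$ is the usual integral over the orbit closure.

(c) A product of strongly definite forms of total bidegree at most $(n,n)$ is strongly definite. By condition 1, $S(M)$ is therefore closed under addition. The vector $-\sum_ja_j$ lies in some cone. This gives a relation $\sum w_ja_j=0$ with all $w_j>0$, which is a positive weight of codimension $n-1$. ∎

## 5. A lattice configuration

We turn to Theorem C. A projective space realizes $S=\mathbb Z_{\ge0}$. So assume $1\notin S$, and let $N$ be the largest integer not in $S$.

We will start from a projective toric variety and modify it over finitely many points. Each new fibre will contain a copy of $(\mathbb P^1)^N$. The next lemma prescribes how divisor classes restrict to these fibres. Its proof uses the standard construction of $N$-wise independent random variables from polynomials over a finite field [J].

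Let $t_1,\dots,t_N$ be the standard basis of $\mathbb Z^N$, and let $t=t_1+\dots+t_N$. A homomorphism $L\to\mathbb Z^N$ extends to a ring homomorphism $\operatorname{Sym}L\to\mathbb Z[t_1,\dots,t_N]$.

**Lemma 5.1.** *There are a lattice $L$ and a finite family of homomorphisms $\phi_j:L\to\mathbb Z^N$, $j\in\mathcal J$, with $|\mathcal J|\ge4$, such that:*

(i) *for $j\ne k$, the map $(\phi_j,\phi_k):L\to\mathbb Z^N\oplus\mathbb Z^N$ is onto;*

(ii) *for $p\in S$, some $F_p\in\operatorname{Sym}^pL$ satisfies $\phi_j(F_p)=t^p$ for all $j$;*

(iii) *for $p\notin S$ and every $F\in\operatorname{Sym}^pL$, the coefficient of $t_1\cdots t_p$ in $\sum_j\phi_j(F)$ is zero.*

*Proof.* Fix a finite set of positive generators of $S$. Consider all words $W=(W_1,\dots,W_s)$ in the letters $1,\dots,N$ whose length $s$ is one of these generators. Let $\mathcal E$ be the set of systems of signs $\epsilon=(\epsilon_{W,m})_{W,\ 1\le m\le|W|}$ with $\prod_m\epsilon_{W,m}=1$ for every $W$.

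Choose a prime $\ell\ge\max(5,N^2)$ and disjoint subsets $\Gamma_1,\dots,\Gamma_N\subset\mathbb F_\ell$ of size $N$. Let $\mathcal P$ be the space of polynomials over $\mathbb F_\ell$ of degree less than $N$. Put $\mathcal J=\mathcal E\times\mathcal P$ and
$$L=\bigoplus_{W,m}\mathbb Z\,x_{W,m}\ \oplus\bigoplus_{\epsilon\in\mathcal E,\ u\in\Gamma_1\cup\dots\cup\Gamma_N}L_{\epsilon,u}.$$
Here each $L_{\epsilon,u}$ is a copy of the lattice of functions $f:\mathbb F_\ell\to\mathbb Z$ whose values sum to zero. For $(\epsilon,g)\in\mathcal J$, and for $f\in L_{\epsilon',u}$ with $u\in\Gamma_i$, define
$$\phi_{\epsilon,g}(x_{W,m})=\epsilon_{W,m}\,t_{W_m},\qquad \phi_{\epsilon,g}(f)=\begin{cases}f(g(u))\,t_i&\text{if }\epsilon'=\epsilon,\\0&\text{otherwise.}\end{cases}$$

(i) Let $j=(\epsilon,g)$ and $k=(\epsilon',g')$ be distinct. By symmetry it suffices to find a preimage of each $(t_i,0)$.

If $\epsilon\ne\epsilon'$, take any $u\in\Gamma_i$ and $f\in L_{\epsilon,u}$ with $f(g(u))=1$. If $\epsilon=\epsilon'$, then $g(u)\ne g'(u)$ for some $u\in\Gamma_i$, because $\deg(g-g')<N$. Take $f\in L_{\epsilon,u}$ with $f(g(u))=1$ and $f(g'(u))=0$.

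(ii) For a generator $s$, take $F_s=\sum_{|W|=s}\prod_mx_{W,m}$. For other $p\in S$, take products of these.

(iii) Note that $p\le N$. By linearity, assume that $F$ is a product of $p$ factors, each of which is some $x_{W,m}$ or lies in some $L_{\epsilon,u}$. Each factor has a *colour* $i$: every $\phi_j$ maps it into $\mathbb Zt_i$. We may assume that the colours are $1,\dots,p$, each occurring once, since otherwise the coefficient vanishes for every $j$.

Suppose that some factors lie in the lattices $L_{\epsilon,u}$. Their points $u$ are distinct, and there are at most $N$ of them. As $g$ ranges over $\mathcal P$, the values $g(u)$ at these points are therefore independent and uniformly distributed. Each $f$ has sum zero, so the sum over $g$ vanishes for each fixed $\epsilon$.

Otherwise $F$ is a product of $p$ distinct elements $x_{W,m}$. Since $p\notin S$, they cannot make up a union of whole words. So for some $W$, an element $x_{W,m}$ occurs and an element $x_{W,m'}$ does not. Changing the two corresponding signs is an involution of $\mathcal J$ that negates $\phi_j(F)$. ∎

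Add to $L$ a free summand killed by all the $\phi_j$, so that the lattices $K_j=\ker\phi_j\subset L$ have common rank $r>N$. Put $\widehat L=L\oplus\mathbb Zh$, and extend each $\phi_j$ by $\phi_j(h)=0$. Property (iii) still holds for $F\in\operatorname{Sym}^p\widehat L$.

We now choose vectors $D_\nu\in\widehat L$, indexed by a disjoint union $\mathcal I=\bigsqcup_j(A_j\sqcup B_j)$.

* The $r+1$ vectors indexed by $A_j$ are a basis $b_1,\dots,b_r$ of $K_j$, together with $h-\sum b_m$. They form a basis of $K_j\oplus\mathbb Zh$, and their sum is $h$.
* The $2N$ vectors indexed by $B_j$ consist of two elements of $L\cap\phi_j^{-1}(t_i)$ for each $i$.

By (i), for $j\ne k$ we have $\phi_j(K_k)=\mathbb Z^N$. Hence the vectors indexed by $A_j\cup A_k$ generate $\widehat L$.

**Lemma 5.2.** *The $D_\nu$ can be chosen so that the following holds for every $j$. If $y\in\mathbb R_{\ge0}^{\mathcal I\setminus A_j}$ is nonzero and $\sum y_\nu\phi_j(D_\nu)\in\{0,t\}$, then the vectors $\phi_j(D_\nu)$ with $y_\nu>0$ span $\mathbb R^N$.*

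*Proof.* It suffices to arrange that, for each $j$, any $N$ members of the list
$$t_1,\ \dots,\ t_N,\quad t,\quad \phi_j(D_\nu)\ \ (\nu\notin A_j\cup B_j)$$
are linearly independent. Indeed, after merging the two copies of each $t_i$, the vector $y$ gives a nontrivial linear relation in this list. The relation must then involve at least $N+1$ members, and hence at least $N$ besides the member $t$.

The choices, with bases of fixed orientation, are the integer points of the irreducible variety $\prod_j(SL_r\times\mathbb A^{2Nr})$. These points are Zariski dense. So it is enough to show that none of the finitely many determinants in question vanishes identically.

Fix $j$ and $N$ members of its list. Those among $t_1,\dots,t_N,t$ are independent. Complete them to a basis of $\mathbb R^N$. Over $\mathbb R$, the remaining members can be made equal to the remaining basis vectors. For members indexed by $B_k$, this follows from $\phi_j(K_k)=\mathbb Z^N$. For members indexed by $A_k$ we use two more facts: any $N$ of the vectors indexed by $A_k$ are independent modulo $h$, and $SL_r(\mathbb R)$ is transitive on independent tuples of any given length less than $r$. ∎

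## 6. Proof of Theorem C

We use the following standard facts from [CLS, Chapters 6, 7, 11 and 12].

* A rational divisor class on a complete simplicial toric variety is ample if it is positive on all invariant curves.
* Star subdivisions induce projective morphisms.
* Every rational fan has a smooth refinement, obtained by star subdivisions, that contains all of its smooth cones.
* The real cohomology of a complete simplicial toric variety is generated by divisor classes.

Call a class of degree $2p$ *positive* if it is positive on every irreducible invariant subvariety of dimension $p$. By Theorem A and Corollary B(b), we must construct a smooth complete toric variety $X$ of dimension at least $N$ such that, for $1\le p\le\dim X$, a positive class of degree $2p$ exists exactly when $p\in S$.

### Step 1. A projective variety with special points

Let $D:\mathbb Z^{\mathcal I}\to\widehat L$ be the surjection defined by the $D_\nu$, and let $\Lambda=\ker D$. Let $a_\nu\in\Lambda^*$ be the coordinate functions. For $I\subset\mathcal I$, the cokernel of the projection $\Lambda\to\mathbb Z^I$ is isomorphic to $\widehat L/\langle D_\nu:\nu\notin I\rangle$. This gives the usual Gale duality:

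> The $a_\nu$, $\nu\in I$, are linearly independent if and only if the $D_\nu$, $\nu\notin I$, span $\widehat L_{\mathbb R}$. They are part of a basis of $\Lambda^*$ if and only if these $D_\nu$ generate $\widehat L$.

Consider the rational polytope
$$Q=\Big\{y\in\mathbb R_{\ge0}^{\mathcal I}:\ Dy=h,\ \sum y_\nu\le r+2\Big\}.$$
The indicator vector $y^j$ of $A_j$ is a vertex of $Q$, with coordinate sum $r+1$. The vectors indexed by $\bigcup A_j$ span $\widehat L_{\mathbb R}$, so the barycentre of the $y^j$ can be perturbed to make all the inequalities strict. Thus $Q$ has full dimension in a translate of $\Lambda_{\mathbb R}$.

At a point $y\in Q$ with $\sum y_\nu<r+2$, the inner normal cone is generated by the $a_\nu$ with $y_\nu=0$. Let $\sigma_j$ be the normal cone at $y^j$.

**(a)** *For $j\ne k$, the cone $\sigma_j\cap\sigma_k$ is smooth.* It is the normal cone at $(y^j+y^k)/2$, so it is generated by the $a_\nu$ with $\nu\notin A_j\cup A_k$. These are part of a lattice basis by Gale duality.

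Since $|\mathcal J|\ge4$, any two of the $a_\nu$ occur together among the generators of such a cone. Hence the $a_\nu$ are primitive generators of distinct rays of the normal fan. The rays of $\sigma_j$ are exactly those with $\nu\notin A_j$.

**(b)** *Every proper face of $\sigma_j$ is simplicial.* Such a face is the normal cone at a point $y\ne y^j$ close to $y^j$. The coordinates of $y$ in $A_j$ are positive. Its other coordinates are not all zero, and they satisfy $\sum_{\nu\notin A_j}y_\nu\phi_j(D_\nu)=0$. By Lemma 5.2, the $D_\nu$ with $y_\nu>0$ span $\widehat L_{\mathbb R}$. Now apply Gale duality.

Star subdivide all nonsimplicial cones of the normal fan other than the $\sigma_j$, at relative interior vectors and in order of decreasing dimension. By (b), the $\sigma_j$ are untouched. We obtain a projective toric variety $X_0$ in whose fan every cone other than the $\sigma_j$ is simplicial. Let $o_j\in X_0$ be the fixed point corresponding to $\sigma_j$.

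### Step 2. Modifying the special points

The vectors indexed by $A_j$ form a basis of the kernel of $\phi_j$ on $\widehat L$. Forgetting these coordinates therefore gives an exact sequence
$$0\to\Lambda\to\mathbb Z^{\mathcal I\setminus A_j}\xrightarrow{\ \phi_jD\ }\mathbb Z^N\to0.\tag{7}$$
The nonempty polyhedron
$$Q_j=\Big\{y\in\mathbb R_{\ge0}^{\mathcal I\setminus A_j}:\ \sum y_\nu\phi_j(D_\nu)=t\Big\}$$
has recession cone $\sigma_j^\vee$. Its normal fan $\Sigma_j$ is thus a subdivision of $\sigma_j$ with no new rays. It is simplicial by Lemma 5.2 and Gale duality. By (b), it does not subdivide any proper face of $\sigma_j$.

Let $U_j$ be the toric variety of $\Sigma_j$. By (7), $\operatorname{Cl}(U_j)=\mathbb Z^N$. The class $t$ is ample on $U_j$, because $Q_j$ is the polyhedron of a divisor in this class.

Replace every $\sigma_j$ by $\Sigma_j$. This gives a complete simplicial toric variety $X_1$ and a morphism $X_1\to X_0$. The morphism is an isomorphism outside the fibres $Y_j\subset U_j$ over the points $o_j$. Let $\eta$ be the pullback to $X_1$ of an ample class on $X_0$.

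Send the invariant prime divisor of the ray $a_\nu$ to $D_\nu$, and send all other invariant prime divisors to $0$. This kills principal divisors, so it defines a surjection
$$\chi:\operatorname{Cl}(X_1)\to\widehat L.$$
By (7), restriction of divisor classes to $U_j$ is the map $\phi_j\circ\chi$.

### Step 3. Positive classes on $X_1$

Let $p\in S$ with $1\le p\le\dim X_1$. Lift $F_p$ through $\chi$ to a polynomial in divisor classes. This gives $\alpha\in H^{2p}(X_1,\mathbb R)$, which restricts to $t^p$ on every $U_j$ by Lemma 5.1(ii).

Let $Z$ be an irreducible invariant subvariety of dimension $p$. If $Z\subset Y_j$ for some $j$, then $\alpha\cdot Z=t^p\cdot Z>0$ and $\eta^p\cdot Z=0$. Otherwise $Z$ maps birationally onto its image in $X_0$, so $\eta^p\cdot Z>0$. There are finitely many $Z$. Hence $\alpha+C\eta^p$ is positive for large $C$.

### Step 4. Resolving the singularities

First we show that the orbit closure $V(\gamma)\subset X_1$ is projective whenever the cone $\gamma$ is not smooth. If $V(\gamma)$ meets $Y_j$, then $\gamma\subset\sigma_j$. By (a), this happens for at most one $j$. Choose a divisor class $\lambda$ restricting to $t$ on that $U_j$, or take $\lambda=0$ if there is no such $j$. As in Step 3, $\lambda+C\eta$ is positive on all invariant curves in $V(\gamma)$ for large $C$. So it is ample on $V(\gamma)$.

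Now take a resolution $X\to X_1$ by star subdivisions that keeps all smooth cones. Let $\pi:X''\to X'$ be one of its steps, with exceptional divisor $E$. The new ray lies in the relative interior of a nonsmooth cone $\gamma$ of the fan of $X_1$. So $E$ has a projective morphism to $V(\gamma)$, and $E$ is projective.

Since $X''$ is simplicial, every rational divisor class on $E$ extends to $X''$. Choose $\mu\in H^2(X'',\mathbb Q)$ that is ample on $E$. Let $\alpha'$ be a positive class of degree $2p$ on $X'$, and let $Z\subset X''$ be irreducible and invariant of dimension $p$.

* If $Z\not\subset E$, then $\pi^*\alpha'\cdot Z>0$.
* If $Z\subset E$, then $\pi^*\alpha'\cdot Z\ge0$ and $\mu^p\cdot Z>0$.

Hence $\pi^*\alpha'+\varepsilon\mu^p$ is positive for small $\varepsilon>0$. By induction, $X$ has a positive class of degree $2p$ for every $p\in S$ with $1\le p\le\dim X$.

### Step 5. The degrees outside $S$

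The face of $Q_j$ on which $y_\nu=0$ for all $\nu\notin B_j$ is the cube
$$\{y_i+y_i'=1,\ \ y_i,y_i'\ge0:\ 1\le i\le N\}.$$
At each of its vertices, the vectors $\phi_j(D_\nu)$ with $y_\nu>0$ are $t_1,\dots,t_N$. So the normal cones at these vertices are smooth, and the corresponding subvariety $P_j\subset U_j$ lies in the smooth locus. In the quotient presentation of $U_j$ given by (7),
$$P_j=(\mathbb C^2\setminus0)^N/(\mathbb C^*)^N=(\mathbb P^1)^N,$$
and $t_i$ restricts to the hyperplane class of the $i$-th factor.

The resolution is an isomorphism near $P_j$, so we regard $P_j$ as a subvariety of $X$. In particular $\dim X\ge N$. Define $\chi$ on $\operatorname{Cl}(X)$ by the same rule as before. The exceptional divisors miss $P_j$, so restriction of divisor classes to $P_j$ is still $\phi_j\circ\chi$.

Let $p\notin S$, so that $1\le p\le N$. Put $Z_j=(\mathbb P^1)^p\times\{\text{fixed point}\}\subset P_j$. Any $\alpha\in H^{2p}(X,\mathbb R)$ is a polynomial of degree $p$ in divisor classes. Let $F\in\operatorname{Sym}^p\widehat L_{\mathbb R}$ be the image of this polynomial under $\chi$. Then $\alpha\cdot Z_j$ is the coefficient of $t_1\cdots t_p$ in $\phi_j(F)$. By Lemma 5.1(iii),
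$$\sum_j\alpha\cdot Z_j=0.$$
So the nonzero effective cycle $\sum_jZ_j$ is homologous to zero, and no class of degree $2p$ is positive. This proves $S(X)=S$.

### Step 6. The LVMB example

By Theorem A, $S(M)$ depends only on the fan $\Sigma$ and its generators. Given the toric variety $X$, let $q:\mathbb R^m\to V$ send the standard basis to the ray generators of its fan. Add zero vectors to this list, if necessary, so that $\mathfrak r=\ker q$ has positive even dimension. Choose a complex subspace $\mathfrak h$ with $\mathfrak h\oplus\bar{\mathfrak h}=\mathfrak r_{\mathbb C}$.

Let $\Delta$ consist of the coordinate cones corresponding to the cones of the fan of $X$. Then $M=X(\Delta)/\exp\mathfrak h$ is an LVMB manifold [I2, §5], and $q(\Delta)$ is the fan of $X$. Hence $S(M)=S$. ∎

## References

[AA] L. Alessandrini, M. Andreatta, *Closed transverse $(p,p)$-forms on compact complex manifolds*, Compositio Math. 61 (1987), 181–200.

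[AB] L. Alessandrini, G. Bassanelli, *Metric properties of manifolds bimeromorphic to compact Kähler spaces*, J. Differential Geom. 37 (1993).

[Ba] F. Babaee, *Complex tropical currents, extremality, and approximations*, arXiv:1403.7456.

[BH] F. Babaee, J. Huh, *A tropical approach to a generalized Hodge conjecture for positive currents*, Duke Math. J. 166 (2017).

[BGJK] J. I. Burgos Gil, W. Gubler, P. Jell, K. Künnemann, *A comparison of positivity in complex and tropical toric geometry*, arXiv:2003.08644.

[Ch] I. Chiose, *Obstructions to the existence of Kähler structures on compact complex manifolds*, Proc. Amer. Math. Soc. 142 (2014).

[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.

[CZ] S. Cupit-Foutou, D. Zaffran, *Non-Kähler manifolds and GIT-quotients*, Math. Z. 257 (2007).

[FGM] A. Fino, G. Grantcharov, A. Mainenti, *$p$-Kähler structures on fibrations and reductive Lie groups*, arXiv:2601.21849.

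[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).

[I1] H. Ishida, *Complex manifolds with maximal torus actions*, J. Reine Angew. Math. 751 (2019).

[I2] H. Ishida, *Torus invariant transverse Kähler foliations*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1505.06035.

[IKP] H. Ishida, R. Krutowski, T. Panov, *Basic cohomology of canonical holomorphic foliations on complex moment-angle manifolds*, Int. Math. Res. Not. (2022); arXiv:1811.12038.

[J] A. Joffe, *On a set of almost deterministic $k$-independent random variables*, Ann. Probab. 2 (1974).

[LN] J.-J. Loeb, M. Nicolau, *On the complex geometry of a class of non-Kählerian manifolds*, Israel J. Math. 110 (1999).

[Me] L. Meersseman, *A new geometric construction of compact complex manifolds in any dimension*, Math. Ann. 317 (2000).

[PUV] T. Panov, Y. Ustinovsky, M. Verbitsky, *Complex geometry of moment-angle manifolds*, Math. Z. 284 (2016); arXiv:1308.2818.

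[Sol] *Special structures on almost abelian solvmanifolds*, preprint (2026), arXiv:2606.09583.

[St] R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[T] F. Thiella, *Non-Kähler metrics on complex manifolds of LVMB type*, arXiv:2605.28621.
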